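\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\uR}{\underline R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}

\title[Uniqueness and stability for pseudo Calabi flow]{Uniqueness and Lipschitz stability for pseudo Calabi flow with bounded initial volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pseudo Calabi flow is globally well posed when the initial volume ratio is merely measurable and lies between two positive constants. The solution is smooth for $t>0$. On finite time intervals, its $C^0$ distance to any other solution is at most a constant times the initial distance, with no assumption on the volume form of the other solution. If the class contains a cscK metric, a Lipschitz estimate holds for the metrics up to $t=\infty$, and the convergence is exponential with constants determined by the initial volume bound.
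\end{abstract}

\maketitle

\section{Introduction}

A basic question going back to Calabi is whether a K\"ahler class contains a metric of constant scalar curvature (cscK), and whether a parabolic flow can find it. Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$. Write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\omega_\varphi=\omega_0+dd^c\varphi$, and let $\uR$ be the average scalar curvature. The pseudo Calabi flow of Chen--Zheng \cite{CZ} is the equation $\Delta_\varphi\partial_t\varphi=\uR-R(\omega_\varphi)$. Up to adding a function of $t$ to $\varphi$, it is the system
\begin{equation}\label{PCF}
\begin{gathered}
\partial_t\varphi=F+P,\qquad F=\log\frac{\omega_\varphi^n}{\omega_0^n},\\
\Delta_\varphi P=\uR-\tr_{\omega_\varphi}\Ric(\omega_0),\qquad \int_MP\,\omega_0^n=0.
\end{gathered}
\end{equation}

Chen--Zheng established local well-posedness for $C^{2,\alpha}$ potentials, and convergence for potentials $C^{2,\alpha}$ close to a cscK metric. Cheng--Tian \cite{CT} replaced these hypotheses by conditions on the volume form. If $\|F(0)\|_{L^\infty}$ is small, they obtain a flow for a short time which is smooth for $t>0$, and if $\omega_0$ is cscK, it exists forever and converges \cite[Proposition 1.1, Theorem 1.2]{CT}. For smooth initial data the picture has since been completed, first in the toric case \cite{TZ1} and then in general.

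\begin{thm}[Chen--Cheng--Xu \cite{CCX}; Tian--Zheng {\cite[Theorems 6.5, 6.6]{TZ}}]\label{known}
Every smooth K\"ahler potential is the initial value of a unique smooth pseudo Calabi flow on $M\times[0,\infty)$. If $[\omega_0]$ contains a cscK metric, then $\omega_{\varphi(t)}$ converges smoothly to a cscK metric.
\end{thm}

The second assertion is stated in \cite{TZ} under properness of the $K$-energy modulo automorphisms, which is equivalent to the existence of a cscK metric \cite{BDL,CC}. We know \cite{CCX} only through the account in \cite{TZ}.

For rough initial data, a priori estimates give a flow as a subsequential limit of smooth flows. They do not show that the initial data determine this limit. For the K\"ahler--Ricci flow one would use the maximum principle, but here $P$ depends on $\varphi$ nonlocally. We settle this question for every bounded $F(0)$, small or not.

For $B\ge1$ put
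\[
\cA_B=\{\varphi\in PSH(M,\omega_0)\cap C^0(M):\ e^{-B}\omega_0^n\le\omega_\varphi^n\le e^B\omega_0^n\}.
\]
By \cite{Ko}, every measurable volume form with these bounds and the right total mass comes from an element of $\cA_B$. By a \emph{solution} we mean a continuous function on $M\times[0,\infty)$ which, for $t>0$, is smooth, has $\omega_\varphi>0$ and satisfies \eqref{PCF}. A solution on a shorter time interval extends to $[0,\infty)$ by Theorem \ref{known}. We write $\|\cdot\|_0$ for the supremum norm on $M$.

\begin{thm}\label{main}
For every $B\ge1$ and $\varphi_0\in\cA_B$ there is exactly one solution $\varphi$ with $\varphi(0)=\varphi_0$. For $0<t\le T<\infty$ the following hold.
\begin{enumerate}
\item Every solution $\psi$ satisfies
\begin{equation}\label{lip}
\|\psi(t)-\varphi(t)\|_0\le C\,\|\psi(0)-\varphi_0\|_0 .
\end{equation}
\item We have $\|\varphi(t)-\varphi_0\|_0\le Ct$, $\|F(t)\|_0\le C$, and, for $1\le p<\infty$,
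\[
\omega_{\varphi(t)}\ge C^{-1}t^{1-\kappa}\omega_0,\qquad \|\nabla_\varphi F(t)\|_{L^p(\omega_\varphi^n)}\le C_p\,t^{-1/2}.
\]
\end{enumerate}
Here $C$ and $\kappa\in(0,1)$ depend only on $\omega_0,B,T$, and $C_p$ also on $p$.
\end{thm}

In \eqref{lip}, $\psi(0)$ may be any continuous $\omega_0$-psh function. When a cscK metric exists, we also obtain estimates independent of $T$.

\begin{thm}\label{csck}
Suppose that $[\omega_0]$ contains a cscK metric. Let $\varphi$ be the solution starting from $\varphi_0\in\cA_B$, and let $\psi$ be a solution with $\|\psi(0)-\varphi_0\|_0\le1$. Then there is a cscK metric $\omega_\infty$ such that, for all $t\ge1$ and $k\ge0$,
\begin{align*}
\|\omega_{\psi(t)}-\omega_\infty\|_{C^k}&\le C_ke^{-ct},\\
\|\omega_{\psi(t)}-\omega_{\varphi(t)}\|_{C^k}&\le C_k\|\psi(0)-\varphi_0\|_0 .
\end{align*}
Here $c>0$ depends only on $\omega_0$ and $B$, and $C_k$ also on $k$.
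\end{thm}

In particular, the limiting cscK metric is a Lipschitz function on $(\cA_B,\|\cdot\|_0)$. If $\omega_0$ is cscK, the choice $\varphi_0=0$ sharpens \cite[Theorem 1.2]{CT}: smallness of the initial potential in $C^0$ alone keeps the metrics smoothly close to $\omega_0$ for all $t\ge1$, with a linear bound.

We do not know whether uniqueness holds for every continuous initial potential. Theorem \ref{main} gives it for generic ones.

\begin{cor}\label{generic}
Every element of $PSH(M,\omega_0)\cap C^0(M)$ is the initial value of a solution. The solution is unique for all initial values in a dense $G_\delta$ subset of this space.
\end{cor}

The main work concerns the linearized flow $\partial_tv=\Delta_\varphi v+Q$, where $Q$ is the variation of $P$. Using that $\Ric(\omega_0)+dd^cP$ is a harmonic form, we prove
\[
\|Q\|_{L^q}\le C_q\,\big\|\tr_{\omega_\varphi}\omega_0+|\nabla_\varphi P|^2\big\|_0^{1/2}\,\|\nabla_\varphi v\|_0
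\]
without any curvature bound. Parabolic scaling suggests the size $t^{-1/2}$ for each factor on the right, and the product just fails to be integrable. The elliptic estimates of \cite{CCX,TZ}, recalled in Theorem \ref{ell}, allow us to gain a positive power of $t$ in the first factor.

The paper is arranged as follows. Section 2 fixes notation and states the results that we quote. Section 3 bounds $F$ and $P$ in terms of the $C^0$ norm of the initial potential. Section 4 gives derivative estimates with rates in $t$, and Section 5 treats the linearized flow. Theorem \ref{main} and Corollary \ref{generic} are proved in Section 6, and Theorem \ref{csck} in Section 7.

\section{Preliminaries and background}

Let $\cH$ be the space of smooth K\"ahler potentials and $\cH_B=\cH\cap\cA_B$. A \emph{smooth flow} is one given by Theorem \ref{known}. Put $d\mu_\varphi=\omega_\varphi^n/\int_M\omega_0^n$. Unless otherwise indicated, $\Delta$, $\nabla$ and pointwise norms refer to $\omega_\varphi$, and integrals and the norms $\|\cdot\|_p$, $p\ge1$, refer to $d\mu_\varphi$. In a unitary frame, for real functions $f,v$ and a real $(1,1)$-form $\beta$,
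\begin{gather*}
\Delta v=\sum v_{i\bar i},\qquad |\nabla v|^2=\sum|v_i|^2,\qquad \beta(\nabla f,\nabla v)=\operatorname{Re}\sum\beta_{i\bar j}f_jv_{\bar i},\\
|\nabla\nabla v|^2=\sum|v_{ij}|^2,\qquad |D^2v|^2=|\nabla\nabla v|^2+\sum|v_{i\bar j}|^2 .
\end{gather*}
Write $\Box=\partial_t-\Delta$ and $\rho=\Ric(\omega_0)$. Fix $A\ge1$ with $-A\omega_0\le\rho\le A\omega_0$, and set
\[
W=\tr_{\omega_\varphi}\omega_0,\qquad U=W+|\nabla P|^2,\qquad \alpha=\rho+dd^cP .
\]
The form $\alpha$ is closed and has constant trace $\uR$. It is therefore divergence free, and
\begin{equation}\label{div}
\int f\,\langle\alpha,dd^cv\rangle=-\int\alpha(\nabla f,\nabla v).
\end{equation}
Along the flow,
\begin{equation}\label{evol}
\partial_t\omega_\varphi=\alpha-\Ric(\omega_\varphi),\qquad \Box F=\Delta P=\uR-\tr_{\omega_\varphi}\rho .
\end{equation}
Together with the Bochner formula, this gives for every smooth $v(x,t)$
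\begin{equation}\label{boch}
\Box|\nabla v|^2=-|D^2v|^2-\alpha(\nabla v,\nabla v)+2\langle\nabla v,\nabla\Box v\rangle .
\end{equation}

Differentiating \eqref{PCF} with respect to a parameter gives the linearized flow
\begin{equation}\label{lin}
\Box v=Q,\qquad \Delta Q=\langle\alpha,dd^cv\rangle,\qquad\int Q\,d\mu_0=0 .
\end{equation}
For a smooth metric, $v\mapsto Q$ is an operator of order zero. By the linear theory of \cite{CZ} and the implicit function theorem (as in \cite[Section 6]{CT}), smooth flows depend smoothly on their initial values on compact time intervals. In particular, the derivative of a smooth family of such flows solves \eqref{lin}.

We use the following standard facts from pluripotential theory; see \cite{GZ} for (a)--(c), \cite{Ko} for (d) and \cite{Be} for (e).

\begin{lem}\label{ppt}
Let $\vartheta$ be a fixed K\"ahler form, and write $\vartheta_u=\vartheta+dd^cu$.
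\begin{enumerate}
\item[(a)] There are $c_0,C>0$ such that $\int e^{-c_0u}d\mu_0\le C$ for all $\vartheta$-psh $u$ with $\sup u=0$.
\item[(b)] For such $u$ and all $\varphi\in\cH$, we have $\int|u|\,d\mu_\varphi\le C(1+\osc\varphi)$.
\item[(c)] Bounded $\vartheta$-psh functions satisfy $\int_{\{u<w\}}\vartheta_w^n\le\int_{\{u<w\}}\vartheta_u^n$.
\item[(d)] If $0\le f\in L^2(\mu_0)$ and $\int f\omega_0^n=\int\vartheta^n$, then $\vartheta_w^n=f\omega_0^n$ has a unique continuous $\vartheta$-psh solution with $\sup w=0$. The map $f\mapsto w$ from $L^2$ to $C^0$ is continuous, and bounded on bounded sets.
\item[(e)] If $f$ is smooth, the largest $\vartheta$-psh function $u\le f$ is continuous. Moreover $\vartheta_f\ge0$ on $\{u=f\}$, and $\vartheta_u^n=\mathbf 1_{\{u=f\}}\vartheta_f^n$.
\end{enumerate}
\end{lem}

For $\varphi\in\cH_B$ we have $W\ge ne^{-B/n}$, so that $1+|\rho|+|\Delta P|\le CW$. We also need three estimates which are uniform on $\cH_B$.

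\begin{thm}\label{ell}
There are $\nu>1$, $\eta,\gamma\in(0,1)$ and $C$, depending only on $\omega_0$ and $B$, with the following properties for all $\varphi\in\cH_B$.
\begin{enumerate}
\item \cite{GPSS} For smooth $h$, with $\bar h=\int h$, we have $\|h-\bar h\|_{2\nu}\le C\|\nabla h\|_2$.
\item \cite[Lemma 2.2 and (2.10a)]{TZ} For $0<r\le1$ there is $\varphi_r\in\cH$ with $\|\varphi_r-\varphi\|_0\le Cr$ and $\omega_{\varphi_r}\ge C^{-1}r^{1-\eta}\omega_0$.
\item \cite[Corollary 1.5]{TZ}, \cite{CCX} If $|\Delta u|\le W$ and $\int u\,d\mu_0=0$, then $\|u\|_{C^\gamma(M,\omega_0)}\le C$. In particular $\|P\|_{C^\gamma(M,\omega_0)}\le C$.
\end{enumerate}
\end{thm}

For $n=1$, part (2) holds trivially with $\varphi_r=\varphi$.

\section{$C^0$ estimates along the flow}

We prove two estimates in this section. The first holds for every K\"ahler potential, and its useful feature is that the power of $\sup F$ is less than one.

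\begin{thm}\label{static}
Let $\varphi\in\cH$, $a=1+\osc\varphi$ and $S=1+\sup F$. Then
\[
\|P\|_0\le C\big(a+a^{\frac1{n+1}}S^{\frac n{n+1}}\big),
\]
where $C$ depends only on $\omega_0$.
\end{thm}

\begin{thm}\label{dyn}
Let $\phi\in\cH_B$, let $\varphi$ be any smooth flow, and put $d=\|\varphi(0)-\phi\|_0$. For $0\le t\le t_0:=1/(2A)$,
\[
\|\varphi(t)-\phi\|_0+t\|F(t)\|_0\le C(d+Bt),
\]
where $C$ depends only on $\omega_0$ and an upper bound for $\osc\phi$.
\end{thm}

Envelopes were applied to $P$ by Tian--Zheng \cite[Section 6]{TZ} to obtain exponential integrability. For their use in uniform estimates, see Guedj--Lu \cite{GL}.

\begin{proof}[Proof of Theorem \ref{static}]
Normalize $\sup\varphi=0$, and note that $S\ge1$. Fix $s>0$ so small that $\omega_\pm=\omega_0\pm s\rho$ are K\"ahler, and that the numbers $m_\pm=(1\pm s\uR/n)^n$ satisfy $0<m_\pm\le2$ and $\int\omega_\pm^n>\frac12m_\pm\int\omega_0^n$. Let $\psi_\pm$ be the largest $\omega_\pm$-psh function below $\varphi\pm sP$, and let $D_\pm$ be the contact set. The form
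\[
\omega_\pm+dd^c(\varphi\pm sP)=\omega_\varphi\pm s\alpha
\]
has trace $n\pm s\uR$. Lemma \ref{ppt}(e) and the AM--GM inequality give
\begin{equation}\label{contact}
(\omega_\pm+dd^c\psi_\pm)^n\le m_\pm\mathbf 1_{D_\pm}\,\omega_\varphi^n .
\end{equation}
Integrating, we find $\mu_\varphi(D_\pm)>\frac12$. So $D_+$ meets $D_-$, and at a common point $\psi_++\psi_-=2\varphi\ge-2a$. On the other hand, $\sup\psi_\pm\le\int\psi_\pm\,d\mu_0+C\le C$, since $\int P\,d\mu_0=0$. Thus $\sup\psi_\pm\ge-Ca$, and
\begin{equation}\label{sand}
\pm sP\ge\psi_\pm\ge-Ca-\osc\psi_\pm .
\end{equation}

Fix a sign and put $\vartheta=\omega_\pm$, $u=\psi_\pm-\sup\psi_\pm$. Suppose that $0<\theta\le1$ and $k>0$ are such that
\[
f=3\theta^{-n}e^F\mathbf 1_{\{u<-k\}}\quad\text{satisfies}\quad\int f\,\omega_0^n\le\frac12\int\vartheta^n .
\]
Solve $\vartheta_w^n=(f+c)\,\omega_0^n$ with $\sup w=0$, where the constant $c>0$ is fixed by the total mass. We claim that
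\begin{equation}\label{dom}
u\ge\theta w-k .
\end{equation}
Indeed, the open set $E=\{u<\theta w-k\}$ lies in $\{u<-k\}$. On it, $\vartheta_{\theta w}^n\ge\theta^n\vartheta_w^n\ge3\omega_\varphi^n$, whereas $\vartheta_u^n\le2\omega_\varphi^n$ by \eqref{contact}. So $E$ is empty by Lemma \ref{ppt}(c).

We use \eqref{dom} twice. By Lemma \ref{ppt}(b), it applies to any $\theta\in(0,1]$ with $k=C_1a\theta^{-n}$. Set $k'=k+C_2\theta S$. By Lemma \ref{ppt}(a),
\[
\int_{\{u<-k'\}}e^{2F}d\mu_0\le e^{2S}\mu_0(w<-C_2S)\le Ce^{(2-c_0C_2)S},
\]
which is as small as we wish if $C_2$ is large. Hence \eqref{dom} also applies to the pair $(1,k')$, and this time $w\ge-C$ by Lemma \ref{ppt}(d). We conclude that
\[
\osc u\le C(a\theta^{-n}+\theta S).
\]
Take $\theta=\min\{1,(a/S)^{1/(n+1)}\}$ and insert the result in \eqref{sand}.
\end{proof}

The test functions in the next proof are of a kind familiar from the K\"ahler--Ricci flow; see \cite{GZ2}.

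\begin{proof}[Proof of Theorem \ref{dyn}]
Adding the same constant to $\varphi$ and $\phi$, assume $\sup\phi=0$. Fix $\tau\in(0,t_0]$, and for $0\le t\le\tau$ put
\[
b(t)=d+B\tau+\int_0^t\|P(t')\|_0\,dt' .
\]
Note that $b\ge\tau\ge t$. We have $F\le B$ at a spatial maximum of $\varphi-\phi$, and $F\ge-B$ at a spatial minimum. Hence $\|\varphi(t)-\phi\|_0\le b(t)$.

The function $G=\varphi-(1-At)\phi$ satisfies $|G|\le Cb$ and
\[
\Box G=F+P-n+A\phi+AtW+(1-At)\tr_{\omega_\varphi}\omega_\phi .
\]
Also $\Box(tF)=F+t\uR-t\tr_{\omega_\varphi}\rho$ and $\tr_{\omega_\varphi}\omega_\phi\ge ne^{-(F+B)/n}$. Therefore
\begin{align*}
\Box(tF-G)&\le C+\|P\|_0,\\
\Box(tF+G)&\ge2F+\tfrac n2e^{-(F+B)/n}-C-\|P\|_0\ge-2B-C-\|P\|_0 .
\end{align*}
The maximum principle gives $t\|F\|_0\le Cb$. It remains to show $b(\tau)\le Cb(0)$.

With $\theta=1/(n+1)$, Theorem \ref{static} yields
\[
b'\le C(1+b)+C(1+b)^\theta(b/t)^{1-\theta}\le C(1+b)\,t^{\theta-1}.
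\]
So $1+b\le C(1+b(0))$, which suffices if $b(0)\ge1$. If $b(0)<1$, then $b\le C$, and the first inequality gives $b'\le C(b/t)^{1-\theta}$. Hence $b(\tau)^\theta\le b(0)^\theta+C\tau^\theta\le Cb(0)^\theta$.
\end{proof}

\begin{cor}\label{C0}
Every smooth flow satisfies, for $0\le t\le T$,
\[
\|\varphi(t)\|_0+t\|F(t)\|_0\le C(\omega_0,T)\,(1+\|\varphi(0)\|_0).
\]
If $\varphi(0)\in\cH_B$, then $\|F(t)\|_0+\|P(t)\|_0\le C(\omega_0,B,T)$ on $[0,T]$.
\end{cor}

\begin{proof}
For the first bound, apply Theorem \ref{dyn} with $\phi=0$ on successive overlapping intervals of length $t_0$. For the second, $\osc\varphi(0)$ is bounded by Lemma \ref{ppt}(d). The first bound controls $F$ for $t\ge t_0$, and Theorem \ref{dyn} with $\phi=\varphi(0)$ controls it for $t\le t_0$. Then $P$ is bounded by Theorem \ref{static}.
\end{proof}

\section{Higher order estimates}

In this section and the next, constants depend only on $\omega_0$ and $B$ unless we indicate otherwise. Our aim here is the following.

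\begin{thm}\label{high}
Let $\varphi$ be a smooth flow with $\varphi(t)\in\cH_B$ for $0\le t\le T$. There is $\kappa\in(0,1)$ such that, for $0<t\le\min\{T,1\}$ and $1\le p<\infty$,
\begin{equation}\label{rates}
\big\||\nabla F|^2\big\|_p\le C_p\,t^{-1},\qquad \|U\|_0\le Ct^{\kappa-1}.
\end{equation}
For $\tau>0$, the metrics are uniformly equivalent to $\omega_0$ on $[\tau,T]$, and every space-time derivative of $\varphi$ of positive order is bounded there. These bounds depend on $\tau$ and the order, but not on $T$.
\end{thm}

As in \cite{CH} and \cite[Section 4]{CT}, we use $L^p$ estimates and integrate by parts the terms containing $dd^cF$ and $dd^cP$. The resulting errors are absorbed by Lemma \ref{form}.

\subsection{Estimates at a fixed time}
Let $\varphi\in\cH_B$.

\begin{lem}\label{form}
There is $\sigma\in(0,1)$ such that, for all smooth $h$ and $0<r\le1$,
\[
\int Uh^2\le Cr^\sigma\int\big(|\nabla h|^2+r^{-1}h^2\big).
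\]
\end{lem}

\begin{proof}
Let $\zeta=(\varphi_r-\varphi)/r$, with $\varphi_r$ from Theorem \ref{ell}(2). Then $|\zeta|\le C$ and $\Delta\zeta\ge C^{-1}r^{-\eta}W-n/r$. Integration by parts gives
\[
\int h^2e^\zeta\Delta\zeta=-\int e^\zeta\big(h^2|\nabla\zeta|^2+2h\langle\nabla h,\nabla\zeta\rangle\big)\le\int e^\zeta|\nabla h|^2 ,
\]
and hence
\begin{equation}\label{formW}
\int Wh^2\le Cr^\eta\int\big(|\nabla h|^2+r^{-1}h^2\big).
\end{equation}
Next, mollify $P$ at scale $\ell\in(0,1]$ with respect to $\omega_0$. By Theorem \ref{ell}(3), we obtain a smooth $\tilde P$ with $|P-\tilde P|\le C\ell^\gamma$ and $|\nabla\tilde P|^2\le C\ell^{-2}W$. Since $|\Delta P|\le CW$,
\begin{align*}
\int h^2|\nabla P|^2&=\int h^2\langle\nabla P,\nabla\tilde P\rangle-\int(P-\tilde P)\big(h^2\Delta P+2h\langle\nabla h,\nabla P\rangle\big)\\
&\le\frac12\int h^2|\nabla P|^2+C\ell^{-2}\int Wh^2+C\ell^{2\gamma}\int|\nabla h|^2 .
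\end{align*}
Take $\ell=r^{\eta/4}$ and use \eqref{formW}. The lemma follows with $\sigma=\gamma\eta/2$.
\end{proof}

\begin{lem}[Estimate of $U$]\label{Ulem}
For all $p\ge2$,
\begin{equation}\label{Ugrad}
\int|\nabla U^{p/2}|^2\le Cp^4\int(U+|\nabla F|^2)\,U^p .
\end{equation}
Moreover, there is $r_p>0$ such that for $0<r\le r_p$,
\begin{equation}\label{Up}
\|U\|_{p+1}\le C_p\,r^\sigma\Big(\big\||\nabla F|^2\big\|_{p+1}+r^{-1}\Big).
\end{equation}
\end{lem}

\begin{proof}
Regard $\xi=(\partial\,\mathrm{id},\partial P)$ as a $(1,0)$-form on $(M,\omega_\varphi)$ with values in the Hermitian bundle $(T^{1,0}M,\omega_0)\oplus\mathbb C$. Let $D\xi$ be its full covariant derivative. The form $\Xi=\omega_0+\sqrt{-1}\partial P\wedge\bar\partial P$ has components $\langle\xi_i,\xi_j\rangle$ and trace $|\xi|^2=U$. In particular,
\[
|\nabla U|+|\nabla\Xi|\le CU^{1/2}|D\xi| .
\]
Add the Chern--Lu formula for $W$ to the Bochner formula for $|\nabla P|^2$, and use $\Ric(\omega_\varphi)=\rho-dd^cF$. This gives
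\[
\Delta U\ge|D\xi|^2-\langle dd^cF,\Xi\rangle+2\langle\nabla P,\nabla\Delta P\rangle-CU^2 .
\]
Multiply by $U^{p-1}$ and integrate; the left side becomes nonpositive. Integrate by parts once in each of the two middle terms on the right. As $|\Delta P|\le CU$, we get
\[
\int U^{p-1}|D\xi|^2\le C\int U^{p+1}+Cp\int\big(|\nabla F|\,U^{p-\frac12}+U^p\big)|D\xi| .
\]
By Young's inequality, the left side is at most $Cp^2\int(U+|\nabla F|^2)U^p$. Since $|\nabla U^{p/2}|^2\le Cp^2U^{p-1}|D\xi|^2$, this proves \eqref{Ugrad}.

Lemma \ref{form} with $h=U^{p/2}$ now gives
\[
\int U^{p+1}\le C_p\,r^\sigma\int\big(U+|\nabla F|^2+r^{-1}\big)U^p .
\]
For small $r$ the first term on the right is absorbed, and H\"older's inequality gives \eqref{Up}.
\end{proof}

\subsection{Estimates along the flow}
Let $\varphi$ be as in Theorem \ref{high}. We use the measure $d\lambda=e^{F^2}d\mu_\varphi$, which is comparable to $d\mu_\varphi$.

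\begin{lem}\label{weight}
There are $c>0$ and $p_0\ge2$ such that, for all smooth $h>0$ and $p\ge p_0$,
\[
\frac d{dt}\int h^pd\lambda+\int\big(c|\nabla h^{p/2}|^2+h^p|\nabla F|^2\big)d\lambda\le\int\big(ph^{p-1}\Box h+CWh^p\big)d\lambda .
\]
\end{lem}

\begin{proof}
By \eqref{evol}, $\partial_t\,d\lambda=(1+2F)(\Delta F+\Delta P)\,d\lambda$. Put $X=p\nabla\log h$. Integrating by parts the terms with $\Delta h$ and $\Delta F$, we obtain
\[
\frac d{dt}\int h^pd\lambda=\int\big(ph^{p-1}\Box h+(1+2F)h^p\Delta P-h^pZ\big)d\lambda,
\]
where
\begin{align*}
Z&=\big(1-\tfrac1p\big)|X|^2+(1+4F)\langle X,\nabla F\rangle+(2+2F+4F^2)|\nabla F|^2\\
&=\big|X+(\tfrac12+2F)\nabla F\big|^2+\tfrac74|\nabla F|^2-\tfrac1p|X|^2 .
\end{align*}
Since $|F|\le B$, we have $Z\ge c|X|^2+|\nabla F|^2$ for all large $p$.
\end{proof}

\begin{lem}[Estimate of $|\nabla v|^2$]\label{gradlem}
Let $v$ be smooth, $g=\Box v$, and $h=m+|\nabla v|^2$ with a constant $m>0$. For $p\ge p_0$,
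\begin{equation}\label{grad1}
\frac d{dt}\int h^pd\lambda+\int\big(c|\nabla h^{p/2}|^2+h^{p-1}|D^2v|^2\big)\le Cp^3\int\Big(U+\frac{g^2}h\Big)h^p .
\end{equation}
If $m=1$ and $|v|\le1$, then
\begin{equation}\label{grad2}
\frac d{dt}\int h^pd\lambda\le-c_p\int h^{p+1}+C_p\int\big(1+|g|^{p+1}\big).
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{boch} into Lemma \ref{weight}. We have $|\rho(\nabla v,\nabla v)|\le CWh$ and $|\nabla h|\le2h^{1/2}|D^2v|$. Put $Y=|\nabla P|+|g|h^{-1/2}$. One integration by parts gives
\begin{align*}
&p\int h^{p-1}\big(2\langle\nabla v,\nabla g\rangle-dd^cP(\nabla v,\nabla v)\big)d\lambda\\
&\qquad\le Cp\int Y\big(ph^{p-\frac12}|D^2v|+h^p|\nabla F|\big)d\lambda\\
&\qquad\le\int\Big(\frac p2h^{p-1}|D^2v|^2+h^p|\nabla F|^2+Cp^3Y^2h^p\Big)d\lambda .
\end{align*}
The first two terms on the last line are absorbed, which proves \eqref{grad1}.

Now let $m=1$, $|v|\le1$, and fix $p$. Lemma \ref{form}, applied to $h^{p/2}$ with $r$ small, absorbs the term with $U$ in \eqref{grad1}. Thus
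\[
\frac d{dt}\int h^pd\lambda+\int h^{p-1}|D^2v|^2\le C_p\int\big(h^p+g^2h^{p-1}\big).
\]
On the other hand,
\begin{align*}
\int h^{p+1}&=\int h^p-\int v\big(h^p\Delta v+ph^{p-1}\langle\nabla h,\nabla v\rangle\big)\\
&\le\int h^p+C_p\int h^p|D^2v| ,
\end{align*}
so $\int h^{p+1}\le C_p+C_p\int h^{p-1}|D^2v|^2$. Young's inequality gives \eqref{grad2}.
\end{proof}

We pass from $L^p$ to $L^\infty$ by Moser iteration, keeping track of the power of $t$. With $\nu$ from Theorem \ref{ell}, put
\[
q_0=\frac{2\nu}{\nu-1},\qquad\chi=2-\frac1\nu,\qquad N=\frac{2\chi}{\chi-1}.
\]

\begin{lem}\label{moser}
Let $0<\tau\le1$, and let $\varphi(t)$, $t\in[\tau/2,\tau]$, be any smooth family in $\cH_B$. Let $h>0$ be smooth. Suppose that $V\ge0$, $\|V(t)\|_{q_0}\le K/\tau$, and
\[
\frac d{dt}\int h^pd\lambda+K^{-1}\int|\nabla h^{p/2}|^2\le Kp^4\int Vh^p\qquad\text{for all }p\ge p_0 .
\]
Then $\|h(\tau)\|_0\le C_{p,K}\,\tau^{-N/p}\sup_t\|h(t)\|_p$ for every $p\ge p_0$.
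\end{lem}

\begin{proof}
Fix $p$. For $k\ge0$ put
\[
w=h^{p\chi^k/2},\qquad \tau_k=\frac{(3-2^{-k})\tau}4,\qquad I_k=\int_{\tau_k}^\tau\|w\|_2^2\,dt .
\]
Since $\int Vw^2\le\|V\|_{q_0}\|w\|_2\|w\|_{2\nu}$, the hypothesis and Theorem \ref{ell}(1) give
\[
\frac d{dt}\int w^2d\lambda+C^{-1}\|w\|_{2\nu}^2\le C^{k+1}\tau^{-2}\|w\|_2^2,\qquad C=C_{p,K}.
\]
Using a cutoff function in time, we deduce
\[
\sup_{[\tau_{k+1},\tau]}\|w\|_2^2+\int_{\tau_{k+1}}^\tau\|w\|_{2\nu}^2\,dt\le C^{k+1}\tau^{-2}I_k .
\]
As $\int w^{2\chi}\le\|w\|_{2\nu}^2\|w\|_2^{2(\chi-1)}$, it follows that $I_{k+1}\le(C^{k+1}\tau^{-2}I_k)^\chi$. Iterate, and use $2\sum_k(p\chi^k)^{-1}=N/p$.
\end{proof}

We shall also use the following fact. If $y\ge0$ is $C^1$ on $[0,T]$, then
\begin{equation}\label{ode}
y'\le-cy^{1+\frac1p}+Ct^{-p-1}\quad\Longrightarrow\quad y\le Kt^{-p},\qquad K=K(c,C,p).
\end{equation}
Indeed, $Kt^{-p}$ is a strict supersolution for large $K$, and it blows up at $t=0$.

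\begin{proof}[Proof of Theorem \ref{high}]
Apply \eqref{grad2} to $v=F/B$. Here $|g|\le CU$ by \eqref{evol}. By \eqref{Up} with a small fixed $r$, the term $C_p\int|g|^{p+1}$ is at most $\frac12c_p\int h^{p+1}$ plus a constant. So \eqref{ode} applies to $y=\int h^pd\lambda$ for $t\le1$, and gives the first bound in \eqref{rates}.

Next, \eqref{Up} with $r=r_pt$ gives $\|U(t)\|_p\le C_pt^{\sigma-1}$ for every $p$. Fix $t$, and apply Lemma \ref{moser} with $\tau=t$ to the constant family equal to $\varphi(t)$, with $h=U$ and $V=U+|\nabla F|^2$. Its differential inequality is then \eqref{Ugrad}. We obtain $\|U(t)\|_0\le C_pt^{\sigma-1-N/p}$, which for large $p$ is the second bound, with $\kappa=\sigma/2$.

Apply these bounds on time intervals of length at most one. For $t\ge\tau/2$, the metrics are then uniformly equivalent to $\omega_0$, and $F(t)$ is bounded in $W^{1,p}(M,\omega_0)$ for every $p$. By \cite{Wa} (or \cite{CH}), $\varphi(t)$ is bounded in some $C^{2,\gamma'}$ modulo constants. Since $\partial_t\varphi=F+P$ is bounded, interpolation shows that $\omega_\varphi$ is also H\"older continuous in time. Parabolic Schauder estimates for the equation of $F$ in \eqref{evol} now bound two spatial derivatives of $F$ in H\"older norm. Elliptic regularity for $\omega_\varphi^n=e^F\omega_0^n$ then gains two derivatives for $\varphi$. Repeating this on slightly smaller time intervals bounds all spatial derivatives of $\varphi$, and hence of $P$. The time derivatives are bounded by differentiating \eqref{PCF}.
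\end{proof}

\section{Estimates for the linearized flow}

This section proves the estimate on which uniqueness rests.

\begin{thm}\label{linthm}
Let $\varphi$ be a smooth flow with $\varphi(t)\in\cH_B$ for $0\le t\le T$, and let $v$ be a smooth solution of \eqref{lin}. Then, for $0\le t\le T$,
\[
\|v(t)\|_0+t\|\nabla v(t)\|_0\le C(\omega_0,B,T)\,\|v(0)\|_0 .
\]
\end{thm}

We first estimate $Q$ in terms of $v$, and then $v$ in terms of $\Box v$.

\begin{lem}[Estimate of $Q$]\label{Qlem}
Let $\varphi\in\cH_B$ and $v\in C^\infty(M)$. If $\Delta Q=\langle\alpha,dd^cv\rangle$ and $\int Q\,d\mu_0=0$, then
\[
\|Q\|_q\le C_q\,\|U\|_0^{1/2}\,\|\nabla v\|_0\qquad(1\le q<\infty).
\]
\end{lem}

\begin{proof}
For smooth $h>0$, the identities $\alpha=\rho+dd^cP$ and \eqref{div} give
\[
\int h^2|\alpha|^2=\int h^2\langle\alpha,\rho\rangle-2\int h\,\alpha(\nabla h,\nabla P).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{form} with $r=1$,
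\begin{equation}\label{cacc}
\int h^2|\alpha|^2\le C\int\big(W^2h^2+|\nabla P|^2|\nabla h|^2\big)\le C\|U\|_0\int\big(|\nabla h|^2+h^2\big).
\end{equation}

Put $L=\|U\|_0^{1/2}\|\nabla v\|_0$. We may assume $L>0$. Let $m$ be a median of $Q$ with respect to $\mu_\varphi$, and take $h=e^{\delta(Q-m)/L}$ with a real number $\delta\ne0$. Testing the equation for $Q$ with $h^2$ and using \eqref{div}, we find
\[
\int h^2|\nabla Q|^2=\int h^2\alpha(\nabla Q,\nabla v).
\]
Thus $\int h^2|\nabla Q|^2\le\|\nabla v\|_0^2\int h^2|\alpha|^2$, and \eqref{cacc} gives
\[
\int|\nabla h|^2\le C\delta^2\int\big(|\nabla h|^2+h^2\big).
\]
By Theorem \ref{ell}(1), we can fix $|\delta|$ so small that $\|h-\bar h\|_2\le\frac16\|h\|_2$. Since $h\le1$ on a set of measure at least $\frac12$, we also have $\bar h\le1+\sqrt2\,\|h-\bar h\|_2$. Hence
\[
\|h\|_2\le1+3\|h-\bar h\|_2\le1+\tfrac12\|h\|_2 ,
\]
so $\|h\|_2\le2$. Using both signs of $\delta$, we get $\|Q-m\|_q\le C_qL$. Finally, $|m|\le\int|Q-m|\,d\mu_0\le CL$.
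\end{proof}

\begin{lem}[Estimate of $v$]\label{vlem}
For every $\eps\in(0,1)$ there is $q<\infty$ with the following property. Let $\varphi$ be as in Theorem \ref{linthm} with $T\le1$, let $v$ be smooth on $M\times[0,T]$, and put
\[
\cN=\|v(0)\|_0+\sup_{0<t\le T}t^{1-\eps}\|\Box v(t)\|_q .
\]
Then $\|v(t)\|_0+t^{\frac{1+\eps}2}\|\nabla v(t)\|_0\le C_\eps\,\cN$ on $[0,T]$, with $C_\eps$ independent of $T$.
\end{lem}

\begin{proof}
Choose $q\ge\max\{2q_0,\,p_0+1,\,1+N/\eps\}$. Assume $\cN=1$, write $g=\Box v$, and fix $\tau\in(0,T]$.

Let $w$ solve $\Box w=g$ with $w(0)=0$. Then $|v-w|\le1$ by the maximum principle. The function $h=(w^2+\tau^{2\eps})^{1/2}$ satisfies $\Box h\le|g|$. Apply Lemma \ref{weight} with $p=q$, and absorb the term with $W$ by Lemma \ref{form}. This gives
\[
\frac d{dt}\|h\|_{L^q(\lambda)}\le C\|h\|_{L^q(\lambda)}+Ct^{\eps-1},
\]
so $\|h(t)\|_q\le C_\eps\tau^\eps$ for $t\le\tau$. On $[\tau/2,\tau]$, Lemma \ref{weight} and \eqref{rates} show that Lemma \ref{moser} applies with $V=W+\tau^{-\eps}|g|$. Thus $\|w(\tau)\|_0\le C_\eps\tau^{\eps-N/q}\le C_\eps$. As $\tau$ is arbitrary, $|v|\le C_\eps$ on $M\times[0,T]$.

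Now apply \eqref{grad2} and \eqref{ode} to $v/C_\eps$ with $p=q-1$. We obtain
\[
\big\||\nabla v(t)|^2\big\|_{q-1}\le C_\eps\,t^{-1}.
\]
By \eqref{grad1} and \eqref{rates}, Lemma \ref{moser} applies to $h=\tau^{-1}+|\nabla v|^2$ with $V=U+\tau g^2$. Therefore $\|\nabla v(\tau)\|_0^2\le C_\eps\tau^{-1-N/(q-1)}\le C_\eps\tau^{-1-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linthm}]
First let $T\le1$. Take $\eps=\kappa/6$, and let $q$ and $\cN$ be as in Lemma \ref{vlem}. The number $\cN$ is finite because $v$ is smooth. Lemmas \ref{Qlem} and \ref{vlem}, together with \eqref{rates}, give
\[
t^{1-\eps}\|Q(t)\|_q\le C\,t^{1-\eps}\,t^{\frac{\kappa-1}2}\,t^{-\frac{1+\eps}2}\,\cN=Ct^{\kappa/4}\cN .
\]
Hence $\cN\le\|v(0)\|_0+CT^{\kappa/4}\cN$. If $T$ is at most a constant $T_*=T_*(\omega_0,B)>0$, then $\cN\le2\|v(0)\|_0$, and Lemma \ref{vlem} gives the theorem. For general $T$, iterate the bound for $\|v\|_0$ over intervals of length $T_*$. For the gradient at a time $t>T_*$, use the interval $[t-T_*,t]$.
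\end{proof}

\section{When the initial volume form is bounded}

To integrate Theorem \ref{linthm}, we must join two initial potentials by a short path with bounded volume forms. The line segment does not give an upper volume bound. We use instead an equation of the type studied in \cite{Be}.

\begin{lem}\label{path}
Any $\phi_0,\phi_1\in\cH_B$ are joined by a smooth path $w_s\in\cH_{3B+2}$, $0\le s\le1$, with $\|\partial_sw_s\|_0\le(1+2B)\|\phi_1-\phi_0\|_0$.
\end{lem}

\begin{proof}
Assume $d=\|\phi_1-\phi_0\|_0>0$. Put $F_i=\log(\omega_{\phi_i}^n/\omega_0^n)$ for $i=0,1$, and define $\phi_s$ and $F_s$ by affine interpolation. By the Aubin--Yau theorem \cite{Yau},
\[
\log\frac{\omega_{w_s}^n}{\omega_0^n}=\frac{w_s-\phi_s}d+F_s
\]
has a unique solution $w_s\in\cH$. It is smooth in $s$ by the implicit function theorem, and $w_0=\phi_0$, $w_1=\phi_1$. Differentiating in $s$ gives
\[
\Delta_{w_s}\partial_sw_s=d^{-1}\big(\partial_sw_s-\phi_1+\phi_0\big)+F_1-F_0 .
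\]
By the maximum principle, $|\partial_sw_s|\le(1+2B)d$. So $|w_s-\phi_s|\le(2+2B)d$, and the equation shows that $w_s\in\cH_{3B+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants now depend on $\omega_0$, $B$ and $T$.

\emph{Step 1: two initial values in $\cH_B$.} Join them by Lemma \ref{path}, and run the flow from each $w_s$. By Corollary \ref{C0}, these flows stay in a fixed $\cH_{B'}$ for $t\le T$. Their derivative in $s$ solves \eqref{lin}. Applying Theorem \ref{linthm} and integrating in $s$, we obtain \eqref{lip} in this case.

\emph{Step 2: one initial value in $\cH_B$.} Let $\varphi,\psi$ be smooth flows with $\varphi(0)\in\cH_B$. We may assume $\sup\varphi(0)=0$ and $d=\|\psi(0)-\varphi(0)\|_0>0$. If $d\ge t_0$, Corollary \ref{C0} gives
\[
\|\psi(t)\|_0+\|\varphi(t)\|_0\le C(1+d)\le C'd .
\]
If $d<t_0$, apply Theorem \ref{dyn} to both flows with $\phi=\varphi(0)$. It gives $\|\psi(t)-\varphi(t)\|_0\le Cd$ for $t\le d$. It also shows that $\psi(d)$ and $\varphi(d)$ lie in $\cH_{B'}$, with $B'$ depending only on $\omega_0$ and $B$. Step 1, applied from time $d$, gives \eqref{lip} for the remaining times.

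\emph{Step 3: existence.} Let $\varphi_0\in\cA_B$. Smooth its volume ratio by the heat semigroup of $\omega_0$, which preserves the total mass and the two bounds. By \cite{Yau} and Lemma \ref{ppt}(d), we obtain $\phi_j\in\cH_B$ converging uniformly to $\varphi_0$. By Step 1, the flows $\varphi_j$ starting from $\phi_j$ form a Cauchy sequence in $C^0(M\times[0,T])$ for every $T$. By Corollary \ref{C0} and Theorem \ref{high}, they converge smoothly for $t>0$ and satisfy the bounds of part (2) uniformly. Their limit $\varphi$ is therefore a solution with $\varphi(0)=\varphi_0$ which satisfies (2).

\emph{Step 4: stability and uniqueness.} Let $\psi$ be any solution. For $\tau>0$, the translate $\psi(\tau+\cdot)$ is a smooth flow, so Step 2 gives
\[
\|\psi(\tau+t)-\varphi_j(t)\|_0\le C\|\psi(\tau)-\phi_j\|_0\qquad(0\le t\le T).
\]
Letting $j\to\infty$ and $\tau\to0$ proves \eqref{lip}. If $\psi(0)=\varphi_0$, it follows that $\psi=\varphi$.
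\end{proof}

\begin{rem}
The uniqueness of the metrics does not depend on the normalization in \eqref{PCF}. Suppose only that $\psi$ solves \eqref{PCF} for $t>0$, and that $\psi(\tau)+c(\tau)\to\varphi_0$ uniformly as $\tau\to0$, for some constants $c(\tau)$. Step 4, applied to $\psi(\tau+\cdot)+c(\tau)$, gives $\omega_{\psi(t)}=\omega_{\varphi(t)}$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{generic}]
The space $\mathcal P=PSH(M,\omega_0)\cap C^0(M)$ is complete, and $\cH$ is dense in it \cite{GZ}. Given $\varphi_0\in\mathcal P$, choose $\phi_j\in\cH_{B_j}$ converging uniformly to $\varphi_0$. By Corollary \ref{C0} and Theorem \ref{high}, a subsequence of the corresponding flows converges smoothly for $t>0$ to some $\varphi$ solving \eqref{PCF}. Theorem \ref{dyn} gives, in the limit,
\[
\|\varphi(t)-\phi_i\|_0\le C\big(\|\varphi_0-\phi_i\|_0+B_it\big)\qquad(0<t\le t_0),
\]
with $C$ independent of $i$. Hence $\varphi(t)\to\varphi_0$ uniformly as $t\to0$.

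For $\phi\in\cH$ and an integer $k\ge1$, let $C(\phi,k)$ be the constant in \eqref{lip} for $\varphi_0=\phi$ and $T=k$. The set
\[
\mathcal G=\bigcap_{k\ge1}\ \bigcup_{\phi\in\cH}\Big\{\psi_0\in\mathcal P:\ C(\phi,k)\|\psi_0-\phi\|_0<\frac1k\Big\}
\]
is a dense $G_\delta$. Two solutions with the same initial value in $\mathcal G$ differ by at most $2/k$ on $[0,k]$ for every $k$, so they coincide.
\end{proof}

\section{When the class contains a cscK metric}

Assume now that $[\omega_0]$ contains a cscK metric. We prove Theorem \ref{csck} by controlling the Dirichlet energy of solutions of \eqref{lin} for large times. Write $u=\partial_t\varphi$, and note that $u$ itself solves \eqref{lin}.

\begin{lem}\label{energy}
Every smooth solution $v$ of \eqref{lin} satisfies
\[
\frac d{dt}\int|\nabla v|^2=\int\Big(-2|\nabla\nabla v|^2+dd^cu(\nabla v,\nabla v)+|\nabla v|^2\Delta u\Big).
\]
\end{lem}

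\begin{proof}
Integrate \eqref{boch}, using $\partial_t\,d\mu_\varphi=\Delta u\,d\mu_\varphi$. By \eqref{div}, we have $\int\langle\nabla v,\nabla Q\rangle=\int\alpha(\nabla v,\nabla v)$. By the Bochner formula,
\[
\int|D^2v|^2=\int\big(2|\nabla\nabla v|^2+\Ric(\omega_\varphi)(\nabla v,\nabla v)\big).
\]
The identity follows because $\alpha-\Ric(\omega_\varphi)=dd^cu$.
\end{proof}

The next lemma makes the convergence in Theorem \ref{known} uniform. The local argument is in the spirit of the stability theorem of \cite{CZ}, and the Futaki invariant is used as in \cite{PS}.

\begin{lem}\label{decay}
There are $B'$, $c>0$ and $C_k$, depending only on $\omega_0$ and $B$ (and $C_k$ on $k$), such that every smooth flow starting in $\cH_B$ stays in $\cH_{B'}$ and satisfies $\|dd^cu(t)\|_{C^k}\le C_ke^{-ct}$ for $t\ge\frac14$.
\end{lem}

\begin{proof}
Corollary \ref{C0} and Theorem \ref{high} give the bounds on any finite time interval. They also show that the metrics $\omega_{\varphi(1)}$ lie in a set of K\"ahler metrics which is compact in the smooth topology. So it suffices to prove the bounds for large times, for flows starting in some neighborhood of a given smooth metric.

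Put $y(t)=\int|\nabla u|^2$. By Theorem \ref{known}, the flow from the given metric has $|F|\le B_1$ for all time, for some $B_1$, and $y(t)\to0$. Given $\delta>0$, we can therefore choose $T_1\ge1$ and a neighborhood of that metric whose flows satisfy $|F|\le B_1+1$ on $[0,T_1]$ and $y(T_1)<\delta$. For such a flow, let $[T_1,T_2)$ be the maximal interval on which $|F|<B_1+2$ and $y<2\delta$. On this interval Theorem \ref{high} gives bounds independent of $\delta$, $T_1$ and $T_2$. By interpolation,
\begin{equation}\label{interp}
\|dd^cu\|_{C^k}\le C_k\,y^{1/4}.
\end{equation}

The Futaki invariant of the class vanishes \cite{Ca}, and $\Delta u=\uR-R(\omega_\varphi)$. So $\nabla^{1,0}u$ is $L^2$-orthogonal to all holomorphic vector fields $Y$. The elliptic estimate $\inf_Y\|X-Y\|_2\le C\|\bar\partial X\|_2$ for $(1,0)$ vector fields $X$ holds for $\omega_0$, and hence uniformly for metrics uniformly equivalent to $\omega_0$. Thus $\int|\nabla\nabla u|^2\ge c_1y$ with a uniform $c_1>0$. For small $\delta$, Lemma \ref{energy} with $v=u$ gives
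\[
y'\le-(2c_1-Cy^{1/4})\,y\le-c_1y .
\]
By \eqref{interp}, $\int_{T_1}^{T_2}\|\partial_tF\|_0\,dt\le C\delta^{1/4}\le\frac12$ if $\delta$ is small. So $T_2=\infty$, and \eqref{interp} gives the exponential decay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{csck}]
By Theorem \ref{main} and Corollary \ref{C0} (applied to $\psi(\tau+\cdot)$ with $\tau\to0$), the potentials $\varphi(\frac12)$ and $\psi(\frac12)$ lie in $\cH_{B''}$, where $B''=B''(\omega_0,B)$, and their distance is at most $C\|\psi(0)-\varphi_0\|_0$. So it suffices to prove the two estimates for $t\ge\frac12$, for smooth flows starting in $\cH_{B''}$. The first estimate follows by integrating Lemma \ref{decay} in time, and the limit is cscK by Theorem \ref{known}.

For the second, join the initial values by Lemma \ref{path}, and let $v$ be the $s$-derivative of the resulting family of flows. Theorem \ref{linthm} gives $\|\nabla v(\frac14)\|_2\le C\|v(0)\|_0$. By Lemmas \ref{energy} and \ref{decay},
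\[
\frac d{dt}\|\nabla v\|_2^2\le Ce^{-ct}\|\nabla v\|_2^2\qquad(t\ge\tfrac14).
\]
Hence $\|\nabla v(t)\|_2\le C\|v(0)\|_0$ for all $t\ge\frac14$. For these times the metrics are uniformly equivalent to $\omega_0$ and bounded with all their derivatives. So \eqref{div} and elliptic estimates give $\|Q\|_{H^k}\le C_k\|dv\|_{H^{k-1}}$ for $k\ge1$. The usual parabolic energy estimates for $\Box v=Q$ on $[t-\frac14,t]$ now yield
\[
\|dd^cv(t)\|_{C^k}\le C_k\|v(0)\|_0\qquad(t\ge\tfrac12).
\]
Integrating in $s$ completes the proof.
\end{proof}

\end{document}
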